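\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Schur}{\texttt{Schur}}
\newcommand{\Reff}{\texttt{Reff}}
\newcommand{\ElimSweep}{\texttt{ElimSweep}}

\title{The Sharp Schur Complement Cheeger Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schild proved that the least conductance $\rho_G$ of a cut in a Schur complement of a graph $G$ lies between $\lambda_G/2$ and $25600\lambda_G$, where $\lambda_G$ is the spectral gap of the normalized Laplacian. We find the optimal form of this inequality. If $\lambda_G\le 1$, then
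$$\rho_G\le \frac{2\lambda_G(2-\lambda_G)}{1+2\lambda_G-\lambda_G^2}<4\lambda_G.$$
The first bound cannot be improved at any value of $\lambda_G$, and $4$ is the best constant. The proof runs Gaussian elimination in the order given by an eigenvector and adds up one inequality per pivot.

We also treat cuts with $k$ parts. Using Li's recent higher-order Cheeger inequality, we show that some Schur complement splits into exactly $k$ parts, each of conductance $O(\lambda_k\log k)$, where $\lambda_k$ is the $k$th eigenvalue. The factor $\log k$ is optimal.
\end{abstract}

\section{Introduction}

Let $G$ be a connected weighted graph on $n\ge2$ vertices, without loops. Write $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ for the eigenvalues of its normalized Laplacian, and put $\lambda_G:=\lambda_2$. The \emph{fractional conductance} of a cut is its weight divided by the volume (sum of degrees) of its smaller side. Cheeger's inequality \cite{A86,AM85} places the least fractional conductance of a cut between $\lambda_G/2$ and $\sqrt{2\lambda_G}$.

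Schild \cite{Sch19} removed the square root by allowing more cuts. Given disjoint nonempty vertex sets $A$ and $B$, eliminate all other vertices to obtain the Schur complement $I$ of $G$ onto $A\cup B$. Let $\rho_{A,B}$ be the fractional conductance of the cut $(A,B)$ in $I$, with both weight and volume measured in $I$. Let $\rho_G$ be the minimum of $\rho_{A,B}$.

\begin{theorem}[\cite{Sch19}]\label{thm:schild}
Every $G$ satisfies $\lambda_G/2\le\rho_G\le25600\lambda_G$.
\end{theorem}

We determine exactly how large $\rho_G$ can be in terms of $\lambda_G$. Define
$$\psi(\lambda):=\frac{2\lambda(2-\lambda)}{1+2\lambda-\lambda^2}\quad\text{for }0<\lambda\le1,\qquad \psi(\lambda):=1\quad\text{for }\lambda>1.$$
This function is continuous and nondecreasing, and $\psi(\lambda)/\lambda\to4$ as $\lambda\to0$.

\begin{theorem}\label{thm:main}
Every $G$ satisfies
$$\lambda_G/2\le\rho_G\le\psi(\lambda_G)<4\lambda_G.$$
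For each $\lambda\in(0,1]$, among graphs with $\lambda_G=\lambda$, the minimum of $\rho_G$ is $\lambda/2$ and the supremum of $\rho_G$ is $\psi(\lambda)$. In particular, the constant $4$ cannot be lowered.
\end{theorem}

The lower bound is Schild's. The upper bound is approached by long paths whose edge weights form a geometric progression.

\subsection{Effective Resistance Clustering}

The closest earlier results concern a smaller quantity. The weight of the cut $(A,B)$ in $I$ is $1/\Reff_G(A,B)$, the reciprocal of the effective resistance between the two sets. Measuring volumes in $G$ rather than in $I$ gives the \emph{mixed fractional conductance}
$$\sigma_{A,B}:=\frac{1}{\Reff_G(A,B)\min(\vol_G(A),\vol_G(B))},\qquad \sigma_G:=\min_{A,B}\sigma_{A,B}.$$
Independently of Schild, Miller, Walkington and Wang \cite{MWW18} proved an inequality that implies $\sigma_G\le4\lambda_G$. Their proof uses Muckenhoupt's weighted Hardy inequality \cite{Muc72}. Bounds of this kind go back to Maz'ya's capacitary inequality \cite{Maz11}, where the constant $4$ already appears. Other discrete versions are due to Schlichting and Slowik \cite{SS19} and to Hua, M\"unch and Wang \cite{HMW24}.

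Elimination lowers degrees, so $\sigma_{A,B}\le\rho_{A,B}$, and the gap can be large. For the two ends of an unweighted path with $\ell$ edges, $\sigma_{A,B}=1/\ell$ but $\rho_{A,B}=1$. Schild controls the lost volume by also requiring $A$ and $B$ to have small boundaries in $G$, which costs constant factors and needs $\lambda_G$ to be small. We instead follow the volume through the elimination exactly. The resulting bound on $\rho_G$ is below the earlier bound $4\lambda_G$ on $\sigma_G$, so it also improves the latter.

\begin{corollary}\label{cor:res}
If $\lambda_G\le1$, there are disjoint nonempty sets $A$ and $B$ with
$$\Reff_G(A,B)\min(\vol_G(A),\vol_G(B))\ge\frac{1}{2\lambda_G(2-\lambda_G)}+\frac12.$$
\end{corollary}

Indeed, the left side is at least $1/\rho_{A,B}$ and the right side equals $1/\psi(\lambda_G)$.

\subsection{Graph Partitioning}

To find $k$ clusters, one can take the Schur complement onto the union of $k$ disjoint sets and ask that a small fraction of each set's volume leave it. Let $\rho_G(k)$ be the best achievable value of the largest such fraction (see Section \ref{sec:prelim}), so that $\rho_G(2)=\rho_G$.

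\begin{theorem}\label{thm:k}
There is an absolute constant $C$ such that, for every $G$ and $2\le k\le n$,
$$\lambda_k/2\le\rho_G(k)\le C\lambda_k\ln k.$$
For every $k\ge2$, some graph has $\rho_G(k)\ge\frac18\lambda_k\ln k$.
\end{theorem}

On the way we show that $G$ has $k$ disjointly supported functions with Rayleigh quotients $O(\lambda_k\log k)$. Miclo \cite{Mic08} conjectured such a bound with some factor depending only on $k$. Lee, Oveis Gharan and Trevisan \cite{LOT14} proved it with the factor $O(k^6)$, which is also the factor in the higher-order capacity bounds of \cite{HMW24}. Li reports a polylogarithmic factor in earlier work described in the introduction of \cite{Li26}. The preprint \cite{Li26} itself proves the sharp higher-order Cheeger inequality for ordinary cuts. The upper bound of Theorem \ref{thm:k} uses that inequality as a black box, applied to a resolvent of $G$. No other result of this paper depends on it.

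Given an eigenvector, the sets in Theorem \ref{thm:main} can be found with $O(n^3)$ arithmetic operations. As in \cite{Sch19}, there is also a near-linear time algorithm. Below, $m$ is the number of edges, $D$ is the degree matrix and $R$ is the Rayleigh quotient.

\begin{theorem}\label{thm:alg}
Suppose that all edge weights lie in $[1,n^{O(1)}]$. Given $\epsilon\in(0,1)$ and a vector $x\ne0$ with $x^TD\one=0$, a randomized algorithm running in time $\tilde O(m/\epsilon^3)$ finds, with high probability, sets $A$ and $B$ with $\rho_{A,B}\le(1+\epsilon)\psi(R(x))$.
\end{theorem}

The input $x$ can be any approximate Fiedler vector, such as one computed by inverse iteration with a fast solver \cite{ST14}. Appendix \ref{app:alg} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and Laplacians}: In a graph $H$, we write $c^H_{uv}$ for the weight of the edge $uv$ (zero if it is absent) and $c^H_v$ for the weighted degree of $v$. We put $\vol_H(A):=\sum_{v\in A}c_v^H$, and $c^H(A,B)$ is the total weight between disjoint sets $A$ and $B$. The Laplacian of $H$ is $L_H$. The graph $G$ has vertex set $V$, Laplacian $L$, diagonal degree matrix $D$ and normalized Laplacian $N:=D^{-1/2}LD^{-1/2}$. For $x\in\mathbb R^V$, let
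$$\|x\|_D^2:=x^TDx,\qquad R(x):=\frac{x^TLx}{\|x\|_D^2},\qquad x_\pm:=\max(\pm x,0).$$
Since $x_+$ and $x_-$ are nonnegative with disjoint supports, $x_+^TLx_-\le0$. For $2\le k\le n$, let $\Lambda_k$ be the minimum of $\max_iR(f_i)$ over nonzero vectors $f_1,\dots,f_k$ with pairwise disjoint supports. These vectors may be taken nonnegative, because $R(|f|)\le R(f)$. Connectivity gives $\Lambda_k>0$.

\medskip
\noindent\textbf{Schur complements}: For $Y\subseteq V$ with $|Y|\ge2$, the Schur complement of $L$ onto $Y$ is the Laplacian of a connected loopless graph $I=\Schur(G,Y)$. We use two standard facts.

\begin{enumerate}
\item[(S1)] The graph $I$ is obtained by eliminating the vertices outside $Y$ one at a time, in any order. Eliminating $v$ from a graph $H$ adds $c^H_{uv}c^H_{vw}/c^H_v$ to the weight between each two distinct remaining vertices $u,w$, and lowers the degree of $u$ by $(c^H_{uv})^2/c^H_v$. Thus weights between remaining vertices never decrease, and degrees never increase.
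\item[(S2)] For $z\in\mathbb R^Y$, we have $z^TL_Iz=\min\{x^TLx: x|_Y=z\}$. The minimizer is the \emph{harmonic extension} of $z$. It is linear in $z$, nonnegative if $z$ is nonnegative, and constant if $z$ is constant.
\end{enumerate}

\noindent\textbf{Notions of fractional conductance}: For disjoint nonempty $A,B\subseteq V$ and $I=\Schur(G,A\cup B)$, define the one-sided ratio
$$\theta(A,B):=\frac{c^I(A,B)}{\vol_I(A)}\le1.$$
Then $\rho_{A,B}=\max(\theta(A,B),\theta(B,A))$. More generally, let
$$\rho_G(k):=\min_{A_1,\dots,A_k}\ \max_{i}\ \theta\Big(A_i,\bigcup_{j\ne i}A_j\Big),$$
where the minimum is over pairwise disjoint nonempty sets. The next observation lets us construct the sets one at a time.

\begin{proposition}\label{prop:mono}
If $\emptyset\ne B\subseteq Z\subseteq V\setminus A$, then $\theta(A,B)\le\theta(A,Z)$.
\end{proposition}

\begin{proof}
Write $\theta(A,B)=c/(c+2w)$, where $c=c^I(A,B)$ and $w$ is the total weight of the edges of $I$ inside $A$. By (S2), $c$ is the minimum of $x^TLx$ subject to $x|_A=1$ and $x|_B=0$. So $c$ does not increase when $Z$ is replaced by $B$. By (S1), $w$ does not decrease.
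\end{proof}

\section{Lower bound}

The first inequality below is the usual easy direction, and for $k=2$ it is the lower bound of Theorem \ref{thm:schild}. The second is used in Section \ref{sec:tight}.

\begin{lemma}\label{lem:lower}
For $2\le k\le n$, we have $\lambda_k\le2\rho_G(k)$ and $\Lambda_k\le4\rho_G(k)$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ attain $\rho:=\rho_G(k)$, let $Y$ be their union, and let $I=\Schur(G,Y)$. Let $h_i$ be the harmonic extension of $\one_{A_i}\in\mathbb R^Y$. By (S1) and (S2),
$$h_i^TLh_i=c^I(A_i,Y\setminus A_i)\le\rho\vol_G(A_i).$$
Every $x=\sum_ia_ih_i$ therefore satisfies
$$x^TLx=\sum_{i<j}c^I(A_i,A_j)(a_i-a_j)^2\le2\rho\sum_ia_i^2\vol_G(A_i)\le2\rho\|x\|_D^2.$$
These vectors form a space of dimension $k$, so $\lambda_k\le2\rho$ by the Courant--Fischer theorem.

The $h_i$ are nonnegative and sum to $\one$, so the vectors $f_i:=(2h_i-\one)_+$ have disjoint supports. Each $f_i$ equals $1$ on $A_i$ and has $f_i^TLf_i\le4h_i^TLh_i$. Hence $R(f_i)\le4\rho$.
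\end{proof}

\section{Upper bound}\label{sec:upper}

The upper bound in Theorem \ref{thm:main} is the second assertion of the following lemma.

\begin{lemma}\label{lem:upper}
For $2\le k\le n$, we have $\rho_G(k)\le\psi(\Lambda_k)$. In particular, $\rho_G\le\psi(\lambda_G)$.
\end{lemma}

It follows from a rounding procedure for a single nonnegative vector.

\begin{lemma}\label{lem:sweep}
Let $f\ge0$ be a nonzero vector whose zero set $Z$ is nonempty, and suppose that $R(f)\le\mu$ with $0<\mu<1$. Then $\ElimSweep(G,f)$ returns a nonempty set $A\subseteq V\setminus Z$ with $\theta(A,Z)<\psi(\mu)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:upper} given Lemma \ref{lem:sweep}]
Since $\rho_G(k)\le1$, we may assume that $\Lambda_k<1$. Take nonnegative vectors $f_1,\dots,f_k$ attaining $\Lambda_k$, with zero sets $Z_1,\dots,Z_k$. Lemma \ref{lem:sweep} gives sets $A_i\subseteq V\setminus Z_i$ with $\theta(A_i,Z_i)<\psi(\Lambda_k)$. These sets are disjoint, and $\bigcup_{j\ne i}A_j\subseteq Z_i$. Proposition \ref{prop:mono} now gives the first assertion.

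For the second, take $x\ne0$ with $Lx=\lambda_GDx$. Since $x^TD\one=0$, both $x_+$ and $x_-$ are nonzero. Moreover,
$$x_+^TLx_+\le x_+^TL(x_+-x_-)=\lambda_G\|x_+\|_D^2,$$
and the same holds for $x_-$. Thus $\Lambda_2\le\lambda_G$.
\end{proof}

The procedure keeps $Z$ and eliminates the other vertices in increasing order of $f$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\ElimSweep(G,f)$}
\KwIn{A nonzero vector $f\ge0$ with nonempty zero set $Z$}
\KwOut{A nonempty subset of $V\setminus Z$}
Order $V\setminus Z$ as $v_1,\dots,v_s$ so that $f(v_1)\le\dots\le f(v_s)$\;
\For{$i=1,\dots,s$}{
 $A_i\gets\{v_i,\dots,v_s\}$\;
 $I_i\gets\Schur(G,A_i\cup Z)$ (for $i>1$, eliminate $v_{i-1}$ from $I_{i-1}$)\;
 $C_i\gets c^{I_i}(A_i,Z)$ and $T_i\gets\vol_{I_i}(A_i)$\;
}
\Return{a set $A_i$ minimizing $C_i/T_i=\theta(A_i,Z)$}
\end{algorithm}
\medskip

To analyze it, write $\mu\in(0,1)$ in terms of the unique $r\in(0,1)$ with
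\begin{equation}\label{eq:param}
\mu=\frac{(1-r)^2}{1+q},\qquad q:=r^2.
\end{equation}
Then $\mu(2-\mu)=(1-q)^2/(1+q)^2$, and so
\begin{equation}\label{eq:psi}
\psi(\mu)=\frac{(1-q)^2}{1+q^2}.
\end{equation}
Each elimination step is handled by the following inequality, proved in Appendix \ref{app:pivot}.

\begin{proposition}\label{prop:pivot}
Let $\beta:=2r(1+q)^2/(1+q^2)$ and $\gamma:=2q(1+q)/(1+q^2)$. Suppose that finitely many numbers $p_j\ge0$ have sum $P\le1$, and that $x_j\ge1$ for all $j$. Then
\begin{multline*}
(1-P)^2-\psi(\mu)\Big(1+\sum_jp_j^2\Big)+\gamma(1-P)\Big(1-\sum_jp_jx_j^2\Big)\\
\le\beta\bigg[\Big(1-\sum_jp_jx_j\Big)^2-\mu\Big(1+\sum_jp_j^2x_j^2\Big)\bigg].
\end{multline*}
\end{proposition}

Equality holds for a single term with $p_1=q$ and $x_1=1/r$. This is the step that occurs far along a path with edge weights $q^i$ when $f(i)=r^{-i}$. The multipliers $\beta$ and $\gamma$ are chosen to make this point stationary.

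\begin{proof}[Proof of Lemma \ref{lem:sweep}]
\textbf{Factorization.} We use the description of elimination as a Cholesky factorization (see, for example, \cite{KS16}). Index vectors and matrices by $1,\dots,s$, and write $f_i:=f(v_i)$. Let $M_i$ be the principal submatrix of $L_{I_i}$ on $A_i$, padded with zeros to size $s\times s$. Put $M_{s+1}:=0$ and $C_{s+1}:=T_{s+1}:=0$. Then $M:=M_1$ is the principal submatrix of $L$ on $V\setminus Z$, and
$$C_i=\one^TM_i\one,\qquad T_i=\tr M_i.$$
Let $d_i>0$ be the degree of $v_i$ in $I_i$, and let $p_{ij}:=c^{I_i}_{v_iv_j}/d_i$ for $j>i$. These numbers are nonnegative and have sum $P_i\le1$. With $b_i:=e_i-\sum_{j>i}p_{ij}e_j$, where the $e_j$ are the coordinate vectors, the formula for eliminating one vertex reads
$$M_i-M_{i+1}=d_ib_ib_i^T.$$
It follows that
\begin{equation}\label{eq:drops}
C_i-C_{i+1}=d_i(1-P_i)^2,\qquad T_i-T_{i+1}=d_i\Big(1+\sum_{j>i}p_{ij}^2\Big).
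\end{equation}

\noindent\textbf{Three sums.} We also have $M=\sum_id_ib_ib_i^T$. The diagonal entries of $M$ are the degrees in $G$. Writing $f^2$ for the entrywise square of $f$, we obtain
\begin{align}
\sum_id_i\Big(f_i-\sum_{j>i}p_{ij}f_j\Big)^2&=f^TMf=f^TLf,\label{eq:energy}\\
\sum_id_i\Big(f_i^2+\sum_{j>i}p_{ij}^2f_j^2\Big)&=\sum_jM(j,j)f_j^2=\|f\|_D^2,\label{eq:mass}\\
\sum_id_i(1-P_i)\Big(f_i^2-\sum_{j>i}p_{ij}f_j^2\Big)&=\one^TMf^2=\sum_jc^G(\{v_j\},Z)f_j^2>0.\label{eq:flux}
\end{align}
The last sum is positive because $G$ is connected.

\medskip
\noindent\textbf{Adding the pivots.} For each $i$, apply Proposition \ref{prop:pivot} with $p_j=p_{ij}$ and $x_j=f_j/f_i$ for $j>i$. The elimination order ensures that $x_j\ge1$. Multiply by $d_if_i^2$ and sum over $i$. With $E_i:=C_i-\psi(\mu)T_i$, equations \eqref{eq:drops}--\eqref{eq:flux} give
$$\sum_{i=1}^sf_i^2(E_i-E_{i+1})+\gamma\,\one^TMf^2\le\beta\big(f^TLf-\mu\|f\|_D^2\big)\le0.$$
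Put $f_0:=0$. By \eqref{eq:flux} and summation by parts,
$$\sum_{i=1}^s(f_i^2-f_{i-1}^2)E_i<0.$$
All coefficients $f_i^2-f_{i-1}^2$ are nonnegative, so $E_i<0$ for some $i$. For this index, $C_i/T_i<\psi(\mu)$.
\end{proof}

\section{Upper bound for $k$ sets}

For a weighted graph $H$, possibly with loops, let $\varphi_k(H)$ be the minimum of
$$\max_i\frac{c^H(S_i,V(H)\setminus S_i)}{\vol_H(S_i)}$$
over $k$ disjoint nonempty sets $S_i$. A loop counts once toward the degree.

\begin{theorem}[Theorem 1.1 of \cite{Li26}]\label{thm:li}
There is an absolute constant $C_0$ such that every finite undirected weighted graph $H$ with positive degrees, loops allowed, satisfies $\varphi_k(H)\le C_0\sqrt{\lambda_k(H)\ln(k+1)}$ for $1\le k\le|V(H)|$.
\end{theorem}

Applying this to $G$ itself loses a square root. We apply it to a graph in which the relevant conductances are constant, so that the square root is harmless. Kwok and Lau \cite{KL14} used graph powers in a similar way to reduce Cheeger-type inequalities to the constant regime. For $t>0$, let
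$$W:=D(D+tL)^{-1}D=\frac{1}{1+t}\,D\sum_{j\ge0}\Big(\frac{t}{1+t}D^{-1}(D-L)\Big)^j.$$
This matrix is symmetric and entrywise nonnegative, and $W\one=D\one$. It is therefore the adjacency matrix of a graph $G_t$ with loops that has the same degrees as $G$. The normalized Laplacian of $G_t$ is $\mathrm{Id}-(\mathrm{Id}+tN)^{-1}$, so
\begin{equation}\label{eq:res-eig}
\lambda_k(G_t)=\frac{t\lambda_k}{1+t\lambda_k}\le t\lambda_k.
\end{equation}

\begin{lemma}\label{lem:resolvent}
If $\varphi_k(G_t)\le1/16$, then $\Lambda_k\le1/t$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_k$ attain $\varphi_k(G_t)$, and put $g_i:=D^{-1}W\one_{S_i}$. The $g_i$ are nonnegative and their sum is at most $\one$. Hence the vectors $f_i:=(2g_i-\one)_+$ have disjoint supports. Expanding the square and using $(D+tL)g_i=D\one_{S_i}$ gives
$$\|g_i-\one_{S_i}\|_D^2+t\,g_i^TLg_i=\vol_G(S_i)-\one_{S_i}^TW\one_{S_i}=c^{G_t}(S_i,V\setminus S_i)\le\frac{\vol_G(S_i)}{16}.$$
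The map $y\mapsto(2y-1)_+$ is $2$-Lipschitz and fixes $0$ and $1$, so
$$\|f_i-\one_{S_i}\|_D^2+t\,f_i^TLf_i\le\frac{\vol_G(S_i)}4.$$
By the triangle inequality, $\|f_i\|_D^2\ge\vol_G(S_i)/4$. Therefore $f_i\ne0$ and $R(f_i)\le1/t$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:k}]
Choose $1/t=256C_0^2\lambda_k\ln(k+1)$. Theorem \ref{thm:li} and \eqref{eq:res-eig} give $\varphi_k(G_t)\le1/16$. By Lemmas \ref{lem:upper} and \ref{lem:resolvent},
$$\rho_G(k)\le4\Lambda_k\le1024\,C_0^2\lambda_k\ln(k+1).$$
Finally, $\ln(k+1)\le2\ln k$ for $k\ge2$.
\end{proof}

\section{Tight examples}\label{sec:tight}

We now complete the proofs of Theorems \ref{thm:main} and \ref{thm:k}.

\begin{proposition}\label{prop:path}
Let $0<r<1$, $q=r^2$ and $\ell\ge2$. Let $G$ be the path on $\{0,\dots,\ell\}$ in which the edge $\{i-1,i\}$ has weight $q^i$. Then
$$\lambda_G=1-\frac{2r}{1+q}\cos\frac\pi\ell,\qquad \rho_G\ge\frac{(1-q)^2}{1+q^2}.$$
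\end{proposition}

\begin{proof}
For $1\le j\le\ell-1$, let $z=r^{-1}e^{\mathrm{i}\pi j/\ell}$ and $\tau_j=\frac{2r}{1+q}\cos(\pi j/\ell)$. The sequence $y_h:=\operatorname{Im}\big(z^h/(z-z^{-1})\big)$, $h\in\mathbb Z$, satisfies
$$\frac{y_{h-1}+qy_{h+1}}{1+q}=\tau_jy_h,\qquad y_{h+1}-y_{h-1}=r^{-h}\sin(\pi jh/\ell).$$
The second expression vanishes at $h=0$ and $h=\ell$, so $y_1=\tau_jy_0$ and $y_{\ell-1}=\tau_jy_\ell$. It does not vanish at $h=1$. Thus $(y_0,\dots,y_\ell)$ is an eigenvector of the random walk on $G$ with eigenvalue $\tau_j$. Together with $\pm1$, the $\tau_j$ account for all $\ell+1$ eigenvalues. This gives $\lambda_G=1-\tau_1$.

Now take any disjoint nonempty $A$ and $B$, named so that the least element of $A\cup B$ lies in $B$. Put $a:=\min A$. The graph $\Schur(G,A\cup B)$ is a path in which consecutive vertices $u<v$ are joined with weight $(\sum_{i=u+1}^vq^{-i})^{-1}$. The edge from $a$ to its predecessor crosses the cut and has weight at least $q^a(1-q)$. The edges inside $A$ have total weight at most $\sum_{u\ge a}q^{u+1}=q^{a+1}/(1-q)$. Hence
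$$\rho_{A,B}\ge\theta(A,B)\ge\frac{1-q}{1-q+2q/(1-q)}=\frac{(1-q)^2}{1+q^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of tightness in Theorem \ref{thm:main}]
Fix $\lambda\in(0,1)$. For large $\ell$, choose $r\in(0,1)$ with $2r/(1+r^2)=(1-\lambda)/\cos(\pi/\ell)$. The path of Proposition \ref{prop:path} then has $\lambda_G=\lambda$. By \eqref{eq:param} and \eqref{eq:psi},
$$\rho_G\ge\psi\Big(1-\frac{1-\lambda}{\cos(\pi/\ell)}\Big),$$
which tends to $\psi(\lambda)$ as $\ell\to\infty$. For $\lambda=1$, take a path on three vertices. It has $\rho_G=1$, because one of $A$ and $B$ must be a single vertex.

For the lower bound, take a $4$-cycle with weights $1,w,1,w$ in order, where $0<w\le1$. Its eigenvalues are $0$, $2w/(1+w)$, $2/(1+w)$ and $2$, so $\lambda_G=2w/(1+w)$ takes every value in $(0,1]$. The cut formed by the two edges of weight $w$ has fractional conductance $w/(1+w)=\lambda_G/2$.
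\end{proof}

The upper bound is also exact when $\lambda_G>1$. The possible values are then $(1,3/2]\cup\{2\}$, since $\lambda_G\le n/(n-1)$. They are attained by weighted triangles and by a single edge, all of which have $\rho_G=1$.

For $k$ sets, the obstruction is the familiar expansion of small sets in the hypercube; compare \cite[Section 4.4]{LOT14}.

\begin{proof}[Proof of tightness in Theorem \ref{thm:k}]
Let $G$ be the hypercube $\{0,1\}^d$ with $d=k-1$. The eigenvalue $2/d$ has multiplicity $d$, and $\lambda_k=2/d$. Under the uniform measure, Gross's logarithmic Sobolev inequality \cite{G75} states that
$$\mathbb E\Big[f^2\ln\frac{f^2}{\mathbb Ef^2}\Big]\le d\,R(f)\,\mathbb Ef^2\qquad\text{for all }f\ne0.$$
Among $k$ disjointly supported nonzero vectors, one has support of measure at most $1/k$. For that vector, Jensen's inequality shows that the left side is at least $(\ln k)\,\mathbb Ef^2$. So $\Lambda_k\ge(\ln k)/d=\frac12\lambda_k\ln k$, and Lemma \ref{lem:lower} gives $\rho_G(k)\ge\frac18\lambda_k\ln k$.
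\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

We use the solver of Spielman and Teng \cite{ST14}. It solves a symmetric diagonally dominant system with $O(m)$ nonzero entries, to relative error $\xi$ in the energy norm, in expected time $\tilde O(m\log(1/\xi))$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\mu:=R(x)$. If $\mu\ge1$, any pair of sets will do, so assume that $\mu<1$.

\medskip
\noindent\textbf{Splitting the vector.} For $\alpha\in\mathbb R$, let $F_\pm(\alpha):=g^TLg-\mu\|g\|_D^2$ with $g=(x-\alpha\one)_\pm$. Then
$$F_+(\alpha)+F_-(\alpha)\le x^TLx-\mu\|x-\alpha\one\|_D^2=-\mu\alpha^2\vol_G(V).$$
At $\alpha=\min x<0$ we have $F_+<0=F_-$, and at $\alpha=\max x>0$ we have $F_-<0=F_+$. So $F_+(\alpha)=F_-(\alpha)\le0$ for some $\alpha$ strictly in between. The functions $F_\pm$ are continuous, and quadratic between consecutive values of $x$. Binary search over those values, followed by solving a quadratic equation, finds such an $\alpha$ in time $\tilde O(m)$.

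The vectors $(x-\alpha\one)_\pm$ are nonzero, have disjoint supports, and have Rayleigh quotients at most $\mu$. By Lemma \ref{lem:sweep} and Proposition \ref{prop:mono}, it suffices to find, for each of them, an index $i$ of $\ElimSweep$ that minimizes $C_i/T_i$ up to a factor $1+\epsilon$.

\medskip
\noindent\textbf{Evaluating one index.} Let $\delta:=\epsilon/20$. For $z\in\{\pm1\}^{A_i}$, fact (S2) says that $z^TM_iz$ is the least value of $y^TLy$ over vectors $y$ that equal $z$ on $A_i$ and vanish on $Z$. This value lies in $[1/n,n^{O(1)}]$, where the lower bound comes from a path between $A_i$ and $Z$. One call to the solver with $\xi=\delta/n^{O(1)}$ therefore computes it to relative error $\delta/10$.

Taking $z=\one$ gives $C_i$. For uniformly random signs, $z^TM_iz$ has mean $T_i$ and variance at most $2\tr(M_i^2)\le2T_i^2$ \cite{H90}. A median of means of $O(\delta^{-2}\log n)$ samples then estimates $T_i$. In time $\tilde O(m/\delta^2)$ we thus obtain estimates $\tilde C_i$ and $\tilde T_i$ that, with high probability, are within a factor $e^{\delta}$ of the true values. By a union bound, we may assume this for all indices examined.

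\medskip
\noindent\textbf{Choosing the indices.} Starting from $[1,s]$, examine both endpoints of the current interval $[i,j]$. Stop if $j\le i+1$ or $\tilde T_i\le e^{3\delta}\tilde T_j$. Otherwise, split the interval at its midpoint and recurse on both halves.

By \eqref{eq:drops}, both $C_i$ and $T_i$ are nonincreasing in $i$, and $1/n\le C_i\le T_i\le n^{O(1)}$. An interval that is split has $T_i>e^\delta T_j$. So $O(\delta^{-1}\log n)$ intervals are split at each of the $O(\log n)$ depths, and the total time is $\tilde O(m/\epsilon^3)$.

An unexamined index $h$ lies inside an interval $[i,j]$ with $T_i\le e^{5\delta}T_j$. Then $C_j/T_j\le e^{5\delta}C_h/T_h$. The examined index with the least estimated ratio is therefore optimal up to a factor $e^{9\delta}\le1+\epsilon$.
\end{proof}

\section{Proof of Proposition \ref{prop:pivot}}\label{app:pivot}

\begin{proof}[Proof of Proposition \ref{prop:pivot}]
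Put $Y:=\sum_jp_jx_j$. Let $\Delta$ be the right side of the inequality minus its left side, multiplied by $(1+q^2)/2$. By \eqref{eq:param} and \eqref{eq:psi},
\begin{align*}
\Delta={}&r(1+q)\Big[(1+q)(1-Y)^2-(1-r)^2\Big(1+\sum_jp_j^2x_j^2\Big)\Big]\\
&-\frac12\Big[(1+q^2)(1-P)^2-(1-q)^2\Big(1+\sum_jp_j^2\Big)\Big]-q(1+q)(1-P)\Big(1-\sum_jp_jx_j^2\Big).
\end{align*}
We must show that $\Delta\ge0$. If $P=0$, then $\Delta=q^2$. Assume from now on that $P>0$.

\medskip
\noindent\textbf{Step 1: reduction to three variables.} Let $\eta:=P-\|p\|_2\in[0,P]$. Since $x_j\ge1$, the vector $(p_jx_j)_j$ is the sum of $p$ and a nonnegative vector whose entries add up to $Y-P$. Its Euclidean norm is therefore at most $\|p\|_2+Y-P=Y-\eta$. Together with the Cauchy--Schwarz inequality, this gives
$$\sum_jp_j^2=(P-\eta)^2,\qquad\sum_jp_j^2x_j^2\le(Y-\eta)^2,\qquad\sum_jp_jx_j^2\ge\frac{Y^2}P.$$
Substitute these into $\Delta$ and separate the terms that contain $\eta$. We get $\Delta\ge\Delta_0+\Delta_1$, where
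\begin{align*}
\Delta_0&:=2r(1+q)(r-Y)(1-rY)-(q-P)(1-qP)-q(1+q)(1-P)\Big(1-\frac{Y^2}{P}\Big),\\
\Delta_1&:=(1-r)^2\Big[\eta\big(2r(1+q)Y-(1+r)^2P\big)+\frac{(1-r)(1+r+2q)}{2}\,\eta^2\Big].
\end{align*}

\noindent\textbf{Step 2: change of variables.} Set
$$a:=\frac{(1+q)P}{1+P},\qquad w:=rY-a,\qquad u:=P-q,\qquad t:=(1-r)^2\eta.$$
Since $0<P\le1$, we have $0<a\le(1+q)/2\le(1+r)/2\le1$. Expanding $\Delta_0$ in powers of $Y$ gives
$$\Delta_0=\frac{q(1+q)(1+P)}{P}Y^2-2r(1+q)^2Y+q^2+(1+q+2q^2)P-qP^2.$$
Complete the square in $Y$ and use the identity
$$(1+P)\big(q^2+(1+q+2q^2)P-qP^2\big)-(1+q)^3P=(P-q)^2(1-qP).$$
The result is
\begin{equation}\label{eq:d0}
\Delta_0=\frac{(1+q)^2}{a}w^2+\frac{1-qP}{1+P}u^2.
\end{equation}
Next, $(1+q)a=(1+P-u)a=(1+q)P-au$. Hence
$$2r(1+q)Y-(1+r)^2P=2(1+q)w-2au+(1-r)^2P,$$
and so
\begin{equation}\label{eq:d1}
\Delta_1=2(1+q)wt-2aut+(1-r)^2Pt+\frac{1+r+2q}{2(1-r)}t^2.
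\end{equation}

\noindent\textbf{Step 3: a sum of squares.} The bounds on $a$, together with $P\le 1$ and $0\le\eta\le P$, give
$$(1-r)^2Pt\ge t^2\ge at^2,\qquad\frac{1-qP}{1+P}\ge\frac{1-q}2\ge(1-r)a,\qquad\frac{1+r+2q}{2(1-r)}\ge\frac a{1-r}.$$
Inserting these into \eqref{eq:d0} and \eqref{eq:d1} yields
$$\Delta\ge\Delta_0+\Delta_1\ge\frac{\big((1+q)w+at\big)^2}{a}+\frac{a}{1-r}\big((1-r)u-t\big)^2\ge0.\qedhere$$
\end{proof}

\end{document}
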